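# Sharp Error Estimates and Removal of Order Reduction for Integral Deferred Correction Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integral deferred correction methods for nonlinear singular perturbation problems with stiffness parameter $\varepsilon$ and step size $H$. For methods built from stiffly accurate implicit Runge–Kutta schemes, Boscarino and Qiu bounded the global error by $O(H^p+\varepsilon H^q)$ for $\varepsilon\le cH$, where $q$ is the stage order of the predictor. They concluded that corrections do not improve the second term. We show that the stage orders of all sweeps add up in this term, and we give estimates for all $0<\varepsilon\le1$. With backward Euler sweeps the error is $O(H^p+\varepsilon^2)$ for $\varepsilon\le H$, and an exactly solvable example shows that this is sharp. We then modify the correction so that order reduction disappears. The modified method is L-stable, needs only backward Euler solves with one step size, and gains one order per sweep uniformly in $\varepsilon$, up to any prescribed order.

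## 1. Introduction

Deferred correction builds a high order integrator by applying a simple scheme repeatedly to an equation for the error. The integral form of this idea is due to Dutt, Greengard and Rokhlin [10]. On uniform nodes it is called integral deferred correction (InDC). For nonstiff problems, each sweep then adds the order of the Runge–Kutta (RK) method used in it [8, 9].

We consider the singular perturbation problem (SPP)
$$
y'=f(y,z),\qquad \varepsilon z'=g(y,z),\qquad 0<\varepsilon\le 1. \tag{1.1}
$$
Hairer, Lubich and Roche [12], [13, Chap. VI.3] analyzed RK methods for (1.1) when $\varepsilon\le cH$. For suitable A-stable, stiffly accurate methods of order $p$ and stage order $q$, they found errors $O(H^p+\varepsilon H^{q+1})$ in $y$ and $O(H^p+\varepsilon H^q)$ in $z$. Boscarino and Qiu [3, Theorems 3.1 and 3.2] treated InDC with implicit RK sweeps (InDC-IRK), including backward Euler sweeps (InDC-BE). Their bound for both components is
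$$
O(H^p)+O(\varepsilon H^{q^{(0)}}),\qquad \varepsilon\le cH, \tag{1.2}
$$
where $q^{(0)}$ is the stage order of the predictor. They regarded (1.2) as sharp and left the removal of the order reduction open. Later work treats implicit-explicit sweeps [4], the limit $\varepsilon=0$ [2], and additional gains in classical order [6].

This paper has two main results.

**The original method.** For $\varepsilon\le H$ we replace the last term of (1.2) by
$$
O\big(\varepsilon H^{q^{(0)}+\dots+q^{(K)}}\big)+O\big(\varepsilon^2H^{q^{(0)}-1}\big),
$$
where $q^{(k)}$ is the stage order in sweep $k$. The $\varepsilon^2$ term gains a further factor $H$ in $y$. We also cover $H\le\varepsilon\le1$, and we prove matching lower bounds for InDC-BE. Layton and Minion [14] observed an error level $O(\varepsilon^2)$ for Euler sweeps on such nodes, but we know of no earlier proof for nonlinear systems. Hairer and Lubich [11] proved an analogous result for Euler extrapolation.

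**A method without order reduction.** The lower bounds show that no number of nodes or sweeps gives InDC-BE a uniform order above two. We therefore change the correction, and obtain L-stable diagonally implicit RK (DIRK) methods of arbitrary order, uniformly in $\varepsilon$. For comparison, Roberts, Biswas, Shirokoff and Seibold [16] recently reached orders four and five with DIRK methods for semilinear problems. There the stiff part is a constant matrix, so (1.1) with nonlinear $g$ is not covered.

Our construction uses the classical fact that powers of a resolvent are Gamma averages of the semigroup. Its closest precursors are the rational methods for linear inhomogeneous problems of Brenner, Crouzeix and Thomée [5] and of Arranz-Simón and Palencia [1]; see [16] for references to semilinear extensions. It is also related to restricted Padé approximations and singly implicit methods [15, 7].

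Section 2 describes the methods. Section 3 states the theorems and establishes the lower bounds. Section 4 proves the theorems, Section 5 constructs L-stable parameters, and Section 6 concludes. The Appendix contains the regularity argument behind the improved $\varepsilon$ term.

### 1.1 Assumptions and notation

Write (1.1) as $u'=F(u)$, with $u=(y,z)$ and $F=(f,g/\varepsilon)$. Superscripts $y$ and $z$ denote components. We assume the following.

**(H1)** The solution $u(t)$, $0\le t\le T$, has sufficiently many derivatives bounded independently of $\varepsilon$. The same holds for $f$ and $g$, which may depend on $\varepsilon$, in a tube of fixed radius around the solution.

**(H2)** The eigenvalues of $g_z(u(t))$ lie in a fixed compact set $\Lambda\subset\{\operatorname{Re}\lambda<0\}$.

As in [3], (H1) excludes an initial layer. Condition (H2) is weaker than the logarithmic norm condition $\mu(g_z)\le-1$ used there.

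Let $t_n=nH\le T$ and $u_0=u(0)$. All constants, including the bound $H_0\le1$ on the step size, are independent of $\varepsilon$, $H$ and $n$. We put
$$
\xi=\frac H\varepsilon,\qquad \sigma=\frac{H}{H+\varepsilon},\qquad\text{so that}\qquad (1-\sigma)\xi=\sigma,\quad \varepsilon\sigma\le H\le2\sigma. \tag{1.3}
$$

## 2. InDC formulations applied to SPPs

### 2.1 The InDC-IRK method

Let $M\ge2$, $K\ge1$, $h=H/M$ and $\tau_m=t_n+mh$. Sweep $k=0,\dots,K$ uses a stiffly accurate RK method with invertible matrix $(a^{(k)}_{ij})$, abscissae $c_i^{(k)}\in[0,1]$, order $p^{(k)}$ and stage order $q^{(k)}\ge1$. We write $s$ for the index of its last stage. Put $\tau^k_{mi}=\tau_m+c_i^{(k)}h$ and
$$
\mathcal D^k_{mi}[\chi]=h\sum_j a^{(k)}_{ij}\chi(\tau^k_{mj})-\int_{\tau_m}^{\tau^k_{mi}}\chi(t)\,dt .
$$
The method of [3] reads, for $m=0,\dots,M-1$,
$$
U^k_{mi}=u^k_m+h\sum_j a^{(k)}_{ij}F(U^k_{mj})-\mathcal D^k_{mi}[\Pi^k],\qquad u^k_0=u_n,\quad u^k_{m+1}=U^k_{ms}, \tag{2.1}
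$$
and $u_{n+1}=u^K_M$. Here $\Pi^0=0$. For $k\ge1$, $\Pi^k$ is the polynomial of degree at most $M-1$ with values $F(u^{k-1}_m)$ at $\tau_m$, $m=1,\dots,M$.

Collecting all stages, one step is an RK method $U=\mathbf 1u_n+HAF(U)$ whose last stage is $u_{n+1}$. Its matrix $A$ is block triangular and invertible.

Let $p$, with $2\le p\le M$, be such that this RK method has classical order at least $p$. By [8, 9] and [3, Appendix], one may take
$$
p=\min\{p^{(0)}+\dots+p^{(K)},\,M\}.
$$
We define
$$
q=\min\{q^{(0)},p-1\},\qquad r_k=q^{(0)}+\dots+q^{(k)},\qquad r=\min\{r_K,p\}. \tag{2.2}
$$
Note that $r\ge q+1$.

Let $\tau$ be the vector of all stage times, and define the stage defect
$$
D=HAu'(\tau)-\big(u(\tau)-\mathbf 1u(t_n)\big). \tag{2.3}
$$
Every stage of (2.1) integrates polynomials of degree less than $q$ exactly. Hence $D$ and its first $q$ derivatives with respect to $H$ vanish at $H=0$.

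### 2.2 An InDC method based on Gamma means

We keep the nodes $\tau_m=t_n+mH/M$, $m=0,\dots,M$, and use BE steps of length $\gamma H$ with $\gamma>0$. For a polynomial $P$, define $\langle P\rangle_0=P(t_n)$ and
$$
\langle P\rangle_j=\int_0^\infty\frac{x^{j-1}e^{-x}}{(j-1)!}\,P(t_n+\gamma Hx)\,dx,\qquad j\ge1 .
$$
Then $\langle(t-t_n)^l\rangle_j=(\gamma H)^l\,j(j+1)\cdots(j+l-1)$. This has two consequences. First, the means satisfy the BE relation exactly:
$$
\langle P\rangle_j=\langle P\rangle_{j-1}+\gamma H\langle P'\rangle_j. \tag{2.4}
$$
Second, $\langle P\rangle_j$ is a polynomial in $j$ of the same degree as $P$. So for given $V=(V_0,\dots,V_M)$ there is exactly one $P_V$ of degree at most $M$ with $\langle P_V\rangle_j=V_j$ for $0\le j\le M$.

Let $\mathcal I$ denote interpolation at $\tau_0,\dots,\tau_M$, and set
$$
\mathcal C_j(V)=\big\langle \mathcal I\,F(P_V)\big\rangle_j-F\big(\langle P_V\rangle_j\big).
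$$
Given $K\ge0$, an integer $N\ge M$ and real weights $\beta_1,\dots,\beta_N$, the **InDC-GM method** proceeds as follows, with $V_0^k=u_n$.

1. (Prediction) $V^0_j=V^0_{j-1}+\gamma HF(V^0_j)$.
2. (Correction, $k=1,\dots,K$) $V^k_j=V^k_{j-1}+\gamma HF(V^k_j)+\gamma H\,\mathcal C_j(V^{k-1})$.
3. (Update) $u_{n+1}=\sum_{j=1}^N\beta_jV^K_j$.

The index $j$ runs from $1$ to $M$ for $k<K$, and from $1$ to $N$ for $k=K$.

The essential property is that **$\mathcal C_j$ vanishes identically when $F$ is affine**. The correction term in (2.1) lacks this property. In particular, the stability function of InDC-GM is $R(\zeta)=\sum_j\beta_j(1-\gamma\zeta)^{-j}$ for every $K$.

**Definition 2.1.** The parameters $(\gamma,N,\beta)$ are *admissible* if $R(\zeta)=e^\zeta+O(\zeta^{M+1})$ and $|R(\zeta)|<1$ for $\operatorname{Re}\zeta\le0$, $\zeta\ne0$.

Comparing Taylor coefficients, the first condition is equivalent to
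$$
\sum_j\beta_j\langle P\rangle_j=P(t_{n+1})\qquad\text{for }\deg P\le M. \tag{2.5}
$$

### 2.3 A common form

Both methods can be written with unknowns $U_1,\dots,U_J$, with $U_0=u_n$, and with constant coefficients:
$$
U_i=U_0+H\sum_jb_{ij}F(W_j),\qquad W_j=\sum_{l=0}^J\theta_{jl}U_l,\qquad u_{n+1}=\sum_{i=1}^J\beta_iU_i. \tag{2.6}
$$
Here $\sum_l\theta_{jl}=1$ and $\sum_i\beta_i=1$. The numbers $a_{il}=\sum_jb_{ij}\theta_{jl}$ satisfy $a_{i0}=0$, and $A=(a_{il})_{i,l\ge1}$ is invertible.

For InDC-IRK we have $W_j=U_j$ and $u_{n+1}=U_J$. For InDC-GM the $U_i$ are the $V^k_j$ with $j\ge1$. Since $\mathcal C_j$ vanishes for linear $F$, it contributes nothing to the $a_{il}$, and $A$ is triangular with diagonal $\gamma$.

In both cases $R(\zeta)=\beta^T(I-\zeta A)^{-1}\mathbf 1$ satisfies $R(\zeta)=1+\zeta+O(\zeta^2)$ and $R(\infty)=0$. We need the method to be stable for the eigenvalues that occur:

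**(H3)** For all $\xi>0$ and $\lambda\in\Lambda$, the matrix $I-\xi\lambda A$ is invertible and $|R(\xi\lambda)|<1$.

For InDC-GM with admissible parameters, (H3) always holds.

## 3. Main results and an exact example

### 3.1 Main results

**Theorem 3.1.** *Assume (H1)–(H3), and let $p,q,r$ be as in Section 2.1. For $H\le H_0$, the InDC-IRK method satisfies the following.*

*(i) If $\varepsilon\le H$, then*
$$
\begin{aligned}
y_n-y(t_n)&=O(H^p+\varepsilon H^r+\varepsilon^2H^{q}),\\
z_n-z(t_n)&=O(H^p+\varepsilon H^r+\varepsilon^2H^{q-1}).
\end{aligned}
$$
*(ii) If $H\le\varepsilon\le1$, then*
$$
y_n-y(t_n)=O(H^p+\varepsilon^{q+2-p}H^p),\qquad z_n-z(t_n)=O(\varepsilon^{q+1-p}H^p).
$$
*In particular, InDC-BE satisfies, with $p=\min\{K+1,M\}$ and for all $0<\varepsilon\le1$,*
$$
y_n-y(t_n)=O\big(H^p+\varepsilon^2(\varepsilon+H)\sigma^p\big),\qquad z_n-z(t_n)=O\big(H^p+\varepsilon^2\sigma^p\big). \tag{3.1}
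$$

**Theorem 3.2.** *For every $M\ge2$ there are admissible parameters with $N\le C_0M$, where $C_0$ is an absolute constant. Under (H1) and (H2), InDC-GM with any admissible parameters and $K\ge0$ corrections satisfies*
$$
|u_n-u(t_n)|\le C\left(H^M+H^2\Big(\frac{H^2}{H+\varepsilon}\Big)^{K}\right)\le 2C\,H^{\min\{K+2,\,M\}}
$$
*for all $0<\varepsilon\le1$ and $H\le H_0$.*

The arguments of $F$ in $\mathcal C_j$ can be regarded as explicit stages. Taking $K=M-2$ therefore gives an L-stable DIRK method with $O(M^2)$ stages, diagonal entries in $\{0,\gamma\}$, and order $M$ uniformly in $\varepsilon$. For fixed $\varepsilon$, each correction gains two orders, up to $M$.

The table compares Theorem 3.1(i) with (1.2) for the convergent InDC methods tested in [3]. Dominated terms are omitted.

| Predictor, corrector, $M$, $K$ | Bound (1.2) | New bound for $y$ | New bound for $z$ |
|---|---|---|---|
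| BE, BE, 3, 2 | $H^3+\varepsilon H$ | $H^3$ | $H^3+\varepsilon^2$ |
| DIRK2, DIRK2, 4, 1 | $H^4+\varepsilon H$ | $H^4+\varepsilon H^2$ | $H^4+\varepsilon^2$ |
| Radau IIA (order 3), BE, 6, 2 | $H^5+\varepsilon H^2$ | $H^5+\varepsilon^2H^2$ | $H^5+\varepsilon^2H$ |

Thus (1.2) is not sharp. The $\varepsilon H$ behavior reported numerically in [3] for corrected InDC-BE is incompatible with (3.1) for the scheme as defined there. We have not tried to reproduce those computations.

**Remark 3.3.** The theorems of [3] do not list a hypothesis like (H3), but one is needed there too. Suppose $|R(\xi\lambda)|>1$ for some $\xi>0$ and $\operatorname{Re}\lambda\le-1$. The problem $\varepsilon z'=\lambda z$, $z(0)=e^{-1/\sqrt\varepsilon}$, satisfies (H1) and (H2). Yet with $H=\xi\varepsilon$, the numerical solution at time $T$ is unbounded as $\varepsilon\to0$.

For $\varepsilon\le c_0H$ with $c_0$ small, Theorem 3.1(i) holds without (H3). Its proof then uses (H3) only for $\xi\ge1/c_0$, where it follows from the invertibility of $A$.

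### 3.2 Sharpness for InDC-BE

Consider the following problem, with $t$ adjoined as a slow variable and zero initial values:
$$
y'=z-\tfrac12t^2,\qquad \tilde y'=t\,(z-\tfrac12t^2),\qquad \varepsilon z'=-(z-\tfrac12t^2)+\varepsilon t .
$$
Its solution is $y=\tilde y=0$, $z=t^2/2$. Note that $|R(-\xi)|<1$ for all small and all large $\xi>0$.

**Proposition 3.4.** *For InDC-BE with $M\ge2$ and $K\ge1$ there is a rational function $\psi$ such that, whenever $|R(-\xi)|<1$,*
$$
z_n-z(t_n)=\varepsilon^2\psi(\xi)\big(1-R(-\xi)^n\big),\qquad y_n=-\varepsilon\,(z_n-z(t_n)).
$$
*Moreover:*

*(a) $\psi(\xi)\sim(\xi/2M)^{K+1}$ as $\xi\to0$.*

*(b) If $K\le M-1$, then $\psi(\infty)$ is finite and nonzero.*

*(c) If $K=M-1\ge2$, then $\tilde y_n=\varepsilon^2Ht_n\,(c+O(1/\xi))$ as $\xi\to\infty$, with $c\neq0$.*

For the usual choice $K=M-1\ge2$, the $\varepsilon$-dependent terms of (3.1) are therefore attained both for $H\ll\varepsilon$ and for $\varepsilon\ll H$. For any $M$ and $K$, a small fixed $\xi$ gives errors at time $T$ of exact order $H^2$ in $z$ and $H^3$ in $y$.

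**Proof.** Put $\mu=h/\varepsilon$. Identify a vector $(v_1,\dots,v_M)$ with its interpolating polynomial in $m$, and let $(Sv)(m)=\int_0^1v(m-\theta)\,d\theta$. The nodal errors $e^k_m$ in $z$ satisfy
$$
(1+\mu)e^0_m=e^0_{m-1}+\tfrac12h^2,\qquad (1+\mu)e^k_m=e^k_{m-1}+\mu\,\big((I-S)e^{k-1}\big)_m .
$$
The local error $\ell$ is the value of $e^K_M$ when all $e_0^k=0$. It is the same in every step. This gives the formula for $z_n$, with $\varepsilon^2\psi=\ell/(1-R(-\xi))$. The formula for $y_n$ holds because the method integrates $(y+\varepsilon z)'=\varepsilon t$ exactly.

(a) Since $(I-S)m=\frac12$, induction gives $e^k_m=\frac12h^2(\mu/2)^k\,m\,(1+O(\mu))$. Divide $e^K_M$ by $1-R(-\xi)\sim M\mu$.

(b) We have $e^0_m=\frac{h^2}{2\mu}\big(1-(1+\mu)^{-m}\big)$. The constant part, of size $\varepsilon h$, is annihilated by $I-S$. Hence, with $\alpha=(1,0,\dots,0)$,
$$
e^k=-\tfrac12\varepsilon^2\big((I-S)^k\alpha+O(1/\mu)\big),\qquad k\ge1. \tag{3.2}
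$$
Let $\nabla$ be the backward difference. Newton's formula gives $I-S=\varphi(\nabla)$, where
$$
\varphi(x)=\int_0^1\big(1-(1-x)^\theta\big)\,d\theta=\frac x2+\frac{x^2}{12}+\cdots .
$$
Every power $x^j$, $j\ge1$, has a positive coefficient in $\varphi$. Also, $\nabla^j\alpha(M)$ equals $(-1)^{M-1}$ for $j=M-1$ and vanishes otherwise. So $((I-S)^K\alpha)(M)$ is, up to sign, the coefficient of $x^{M-1}$ in $\varphi^K$. This coefficient is positive for $K\le M-1$.

(c) The error entering a step changes each $e^k_m$, $m\ge1$, by $O(\varepsilon^2/\mu)$. So (3.2) holds in every step. In the equation for $\tilde y$, split the factor $t$ as $t_n+(t-t_n)$. The first part contributes $t_n(y_{n+1}-y_n)$ per step, and $O(\varepsilon^3H)$ in total. The second contributes $-\frac12\varepsilon^2h^2(\kappa+O(1/\mu))$ per step, where
$$
\kappa=\sum_{m=1}^M\big(S(mv)-mSv\big)(m)=-\sum_{m=1}^M\int_0^1\theta\,v(m-\theta)\,d\theta,\qquad v=(I-S)^{M-2}\alpha .
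$$
The expansion of $\varphi$ gives $v(m)=c_1\big(m-M+\frac{M-2}6\big)$ with $c_1=(-1)^{M-1}2^{2-M}$. Therefore $\kappa=c_1M(2M+3)/12\ne0$. ∎

## 4. Proofs of main results

### 4.1 From local to global errors

For a fixed step, put $\bar u=u(t_n)$, $G=g_z(\bar u)$, $B=f_z(\bar u)G^{-1}$, and
$$
\mathcal L=\begin{pmatrix}0&0\\ g_y(\bar u)&G\end{pmatrix},\qquad w(v)=v^y-\varepsilon Bv^z,\qquad |v|_*=|v^y|+(1-\sigma)|v^z| .
$$
For arrays of vectors, norms are maxima over the entries. The first lemma uses only the invertibility part of (H3).

**Lemma 4.1** (stage equations). *Let $H\le H_0$.*

*(a) If $|U_0-\bar u|\le H$, the equations for $U_i$ in (2.6) have a unique solution in a fixed neighborhood of $\bar u$. It satisfies $U_i=\bar u+O(H)$.*

*(b) Let $U_i$ and $\tilde U_i$, $0\le i\le J$, be $\bar u+O(H)$. Suppose both satisfy these equations up to additional terms on the right. Let $d_i$ be the additional term for $U_i$ minus that for $\tilde U_i$. Then $\Delta_i=U_i-\tilde U_i$ satisfies $|\Delta|\le C(|\Delta_0|+|d|_*)$ and*
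$$
(\Delta_i)_{i\ge1}=(I-\xi A\otimes\mathcal L)^{-1}(\mathbf 1\otimes\Delta_0)+O(H|\Delta_0|+|d|_*), \tag{4.1}
$$
$$
\Delta^y_i=\Delta_0^y+d_i^y+O(H|\Delta|), \tag{4.2}
$$
$$
w(\Delta_i)=w(\Delta_0)+w(d_i)+O(H|\Delta^y|+H^2|\Delta|). \tag{4.3}
$$

**Proof.** The matrices $(1-\sigma)I-\sigma A\otimes G$, $0\le\sigma\le1$, are bounded. Their eigenvalues stay away from zero, by (H2), (H3), the invertibility of $A$ and compactness. Hence
$$
\|(I-\xi A\otimes G)^{-1}\|\le C(1-\sigma),\qquad |(I-\xi A\otimes\mathcal L)^{-1}v|\le C|v|_* . \tag{4.4}
$$
The second bound follows from the first by solving for the $y$ components first and using (1.3).

Let $\mathcal N(v)=HF(v)-\xi\mathcal L(v-\bar u)$. Then $\mathcal N(\bar u)=Hu'(t_n)=O(H)$. On the ball of radius $\rho$ about $\bar u$,
$$
|\mathcal N(v)-\mathcal N(\tilde v)|_*\le C(H+\rho)|v-\tilde v| .
$$
Since $a_{i0}=0$, the stage equations are equivalent to
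$$
(I-\xi A\otimes\mathcal L)(U-\mathbf 1\otimes\bar u)=\mathbf 1\otimes(U_0-\bar u)+\Big(\sum_jb_{ij}\mathcal N(W_j)\Big)_i .
$$
By (4.4), this defines a contraction for small fixed $\rho$ and $H\le H_0$. The contraction moves $\mathbf 1\otimes\bar u$ by $O(H)$, which proves (a). Subtracting two such systems, now with $\rho=O(H)$, gives the bound on $|\Delta|$ and (4.1).

The $y$ rows of (2.6) give (4.2). Finally, $\phi:=w(F)=f-Bg$ has bounded derivatives and $\phi_z(\bar u)=0$. Applying $w$ to (2.6) gives (4.3). ∎

The *local error* $\ell_n$ is the result of one step from $u(t_n)$, minus $u(t_{n+1})$. We write $G_n$, $\mathcal L_n$ and $w_n$ for the quantities above at step $n$.

**Lemma 4.2** (global error). *Suppose that $|\ell_n^z|\le\sigma\mathcal E_z$ and $|w_n(\ell_n)|\le H\mathcal E_y$ for all $n$, where $\mathcal E:=\mathcal E_y+\mathcal E_z=O(H^2)$. Then*
$$
|u_n-u(t_n)|\le C\mathcal E,\qquad |y_n-y(t_n)|\le C\big(\mathcal E_y+(\varepsilon+H)\mathcal E_z\big).
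$$

**Proof.** The function $(1-|R(\xi\lambda)|)/\sigma$ extends continuously to $\sigma\in[0,1]$, with values $-\operatorname{Re}\lambda$ at $\sigma=0$ and $1$ at $\sigma=1$. By (H3) and compactness, it is at least some $c\in(0,\frac12]$ for $\lambda$ in a fixed neighborhood of $\Lambda$. Put $R_n=R(\xi G_n)$. Then
$$
\|R_n^j\|\le C(1-c\sigma)^j,\qquad \|R_k-R_n\|\le C\sigma|n-k|H. \tag{4.5}
$$
The first bound is Cauchy's formula on a fixed contour around $\Lambda$. The second follows from the resolvent identity and (4.4).

Let $\delta_k=u_k-u(t_k)$, and assume inductively that $|\delta_k|\le H$ for $k<n$. By (4.1),
$$
\delta_{k+1}=R(\xi\mathcal L_k)\delta_k+O(H|\delta_k|)+\ell_k .
$$
By (1.3), $|\ell^y_k|\le CH\mathcal E$ and $|\ell_k|\le C\sigma\mathcal E$.

Introduce $\eta_k=\delta^z_k+(g_z^{-1}g_y)(u(t_k))\,\delta_k^y$. In the coordinates $(\delta^y_k,\eta_k)$, the matrix $\mathcal L_k$ is $\operatorname{diag}(0,G_k)$. The change of coordinates varies by $O(H)$ per step. Thus
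$$
\delta^y_{k+1}=\delta^y_k+O(H|\delta_k|+H\mathcal E),\qquad \eta_{k+1}=R_k\eta_k+O(H|\delta_k|+\sigma\mathcal E).
$$
Freezing the matrix at index $n$ gives
$$
\eta_n=\sum_{k<n}R_n^{\,n-1-k}\Big((R_k-R_n)\eta_k+O(H|\delta_k|+\sigma\mathcal E)\Big).
$$
Both $\sigma j(1-c\sigma)^{j-1}$ and $\sum_j\sigma(1-c\sigma)^j$ are uniformly bounded. So (4.5) yields $|\delta_n|\le C\mathcal E+CH\sum_{k<n}|\delta_k|$. Gronwall's lemma gives $|\delta_n|\le C\mathcal E$. This is at most $H$ for $H\le H_0$, which closes the induction.

Now put $\omega_k=w_k(\delta_k)=\delta^y_k+O(\varepsilon\mathcal E)$. By (4.2), (4.3) and $w_{k+1}-w_k=O(\varepsilon H)$,
$$
|\omega_{k+1}|\le(1+CH)|\omega_k|+CH\big(\mathcal E_y+(\varepsilon+H)\mathcal E\big).
$$
Gronwall's lemma gives the bound for $y$. ∎

### 4.2 Error estimates for Theorem 3.1

Throughout this subsection the step starts from $U_0=\bar u$.

We first construct an approximation to the stages. Near the solution, the equation $g(y,z)=\varepsilon z'(t)$ can be solved as $z=\mathcal G(t,y)$, where $z'(t)$ is the derivative of the exact solution. The function $\mathcal G$ has bounded derivatives, and $\mathcal G(t,y(t))=z(t)$. Hence $y(t)$ solves the nonstiff equation $y'=\hat f(t,y):=f(y,\mathcal G(t,y))$.

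Define $\hat U=(\hat Y,\hat Z)$, $\Psi$ and $\dot U=(\dot Y,\dot Z)$ by
$$
\hat Y=\mathbf 1y(t_n)+HA\hat f(\tau,\hat Y),\qquad \hat Z=\mathcal G(\tau,\hat Y), \tag{4.6}
$$
$$
\Psi=(HA)^{-1}\big(\hat Z-\mathbf 1z(t_n)\big)-z'(\tau), \tag{4.7}
$$
$$
\dot Y=HA(f_y\dot Y+f_z\dot Z),\qquad g_y\dot Y+g_z\dot Z=\Psi. \tag{4.8}
$$
The derivatives in (4.8) are evaluated stage by stage at $\hat U$. For small $H$, contraction gives a unique $\hat Y=\mathbf 1y(t_n)+O(H)$ and, after eliminating $\dot Z$, a unique $\dot Y$. Lemma 7.1 in the Appendix shows that
$$
\dot U=O(H^q),\qquad \dot Y_J=O(H^{r+1}),\qquad \dot Z_J=O(H^r). \tag{4.9}
$$

**Lemma 4.3** (local error for $\varepsilon\le H$).
$$
\ell_n^z=O(H^{p+1}+\varepsilon H^r+\varepsilon^2H^{q-1}),\qquad w(\ell_n)=O(H^{p+1}+\varepsilon H^{r+1}+\varepsilon^2H^{q+1}).
$$

**Proof.** Let $\tilde U=\hat U+\varepsilon\dot U$ and $d=\mathbf 1\bar u+HAF(\tilde U)-\tilde U$. By (4.6), (4.8) and (4.9),
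$$
g(\tilde U)=\varepsilon z'(\tau)+\varepsilon\Psi+O(\varepsilon^2H^{2q}).
$$
Expanding $f$ in the same way and using (4.7), we obtain
$$
d^y=O(\varepsilon^2H^{2q+1}),\qquad d^z=-\varepsilon\dot Z+O(\varepsilon H^{2q+1}).
$$
Since $1-\sigma\le\varepsilon/H$, we have $|d|_*=O(\varepsilon^2H^{q-1})$. For $\Delta=U-\tilde U$, Lemma 4.1(b) gives in turn
$$
\Delta=O(\varepsilon^2H^{q-1}),\qquad \Delta^y=O(\varepsilon^2H^q),\qquad w(\Delta_J)=O(\varepsilon^2H^{r}+\varepsilon^2H^{q+1}).
$$
The classical order, applied to the nonstiff problem in (4.6), gives $\hat U_J-u(t_{n+1})=O(H^{p+1})$. Both claims now follow from
$$
\ell_n=\Delta_J+\varepsilon\dot U_J+\big(\hat U_J-u(t_{n+1})\big),
$$
together with (4.9) and $\varepsilon\le H$. ∎

**Lemma 4.4** (local error for $H\le\varepsilon$).
$$
\ell_n=O(\varepsilon^{q+1}\xi^{p+1}),\qquad w(\ell_n)=O\big((\varepsilon^{p+1}+\varepsilon^{q+3})\xi^{p+1}\big).
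$$

**Proof.** Fix $\varepsilon$ and $t_n$, and let $H=\varepsilon\xi$ vary between zero and its given value, so that $\xi\le1$. Write $O_\xi(\varepsilon^a)$ for a function of $\xi$ whose derivatives of orders $0,\dots,p+1$ are $O(\varepsilon^a)$.

The stage defect (2.3) satisfies $\partial_H^jD=O(H^{\max\{q+1-j,0\}})$. Hence $D=O_\xi(\varepsilon^{q+1})$. The stage errors $E=U-u(\tau)$ solve
$$
E=\xi A\big(\varepsilon F(u(\tau)+E)-\varepsilon F(u(\tau))\big)+D, \tag{4.10}
$$
and $E=O(\varepsilon^{q+1})$ by Lemma 4.1.

The function $\varepsilon F$ has bounded derivatives. The Jacobian of (4.10) with respect to $E$ is $I-\xi A\otimes\mathcal L+O(H)$, which has a bounded inverse. Differentiating (4.10) $j$ times gives a linear system for $\partial^j_\xi E$ with this matrix. Its right side is bounded by $C(|\partial_\xi^jD|+\sum_{i<j}|\partial^i_\xi E|)$. Therefore $E=O_\xi(\varepsilon^{q+1})$. The $y$ rows of (4.10) then give $E^y=D^y+O_\xi(\varepsilon^{q+2})$.

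For $\phi=f-Bg$ we have, at every stage,
$$
\int_0^1\phi'\big(u(\tau)+\theta E\big)\,d\theta=(\phi_y(\bar u),0)+O_\xi(\varepsilon).
$$
Applying $w$ to the last row of (4.10) thus yields
$$
w(E_J)=\Big[w(D_J)+H\phi_y(\bar u)\sum_ja_{Jj}D^y_j\Big]+O_\xi(\varepsilon^{q+3}).
$$
The bracket has bounded derivatives with respect to $H$. Its derivative of order $p+1$ in $\xi$ is therefore $O(\varepsilon^{p+1})$.

Classical order $p$ means that $\ell_n=E_J$ and its first $p$ derivatives vanish at $\xi=0$. Taylor's theorem gives both claims. ∎

**Proof of Theorem 3.1.** If $\varepsilon\le H$, then $\sigma\ge\frac12$. By Lemma 4.3 we may take
$$
\mathcal E_y=C(H^p+\varepsilon H^r+\varepsilon^2H^q),\qquad \mathcal E_z=C(H^p+\varepsilon H^r+\varepsilon^2H^{q-1}).
$$
If $H\le\varepsilon$, then $\sigma\ge\xi/2$. By Lemma 4.4 we may take
$$
\mathcal E_y=C(H^p+\varepsilon^{q+2}\xi^p),\qquad \mathcal E_z=C\varepsilon^{q+1}\xi^p .
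$$
In both cases $\mathcal E=O(H^2)$, because $p\ge q+1\ge2$. Lemma 4.2 gives (i) and (ii). For InDC-BE we have $q=1$ and $r=p$, which gives (3.1). ∎

### 4.3 Error estimates for Theorem 3.2

**Lemma 4.5** (local error of InDC-GM). *With $\mathcal E_0=H^M+H^2(\sigma H)^K$, we have $\ell^y_n=O(H\mathcal E_0)$ and $\ell^z_n=O(\sigma\mathcal E_0)$.*

**Proof.** Let $P=\mathcal Iu$ and $\tilde V_j=\langle P\rangle_j$. Then $\tilde V_0=\bar u$, $\tilde V_j=\bar u+O(H)$ and $P_{\tilde V}=P$. Since $P$ and $u$ agree at the nodes, $\mathcal IF(P)=\mathcal Iu'$. By (2.4),
$$
\tilde V_j=\tilde V_{j-1}+\gamma HF(\tilde V_j)+\gamma H\,\mathcal C_j(\tilde V)+\gamma H\langle P'-\mathcal Iu'\rangle_j. \tag{4.11}
$$
The polynomial $P'-\mathcal Iu'$ has degree at most $M$ and is $O(H^M)$ at the $M+1$ nodes. So the last term is $O(H^{M+1})$, with no factor $1/\varepsilon$.

The expression $\mathcal C_j$ is linear in $F$ and vanishes for affine $F$. In it we may therefore replace $F$ by
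$$
\check F(v)=F(v)-F(\bar u)-F'(\bar u)(v-\bar u).
$$
All arguments lie within $O(H)$ of $\bar u$, by Lemma 4.1(a). On such a ball:

- $H\check F^y$ has size $O(H^3)$ and Lipschitz constant $O(H^2)$;
- $H\check F^z$ has size $O(\xi H^2)$ and Lipschitz constant $O(\xi H)$.

Put $e_k=\max_j|V^k_j-\tilde V_j|$ and $e_{-1}=H$. Regard sweep $k$ and (4.11) as two perturbed sequences of BE steps. By (1.3), the difference $d$ of their accumulated perturbations satisfies, for every $k\ge0$,
$$
|d^y|\le C(H^2e_{k-1}+H^{M+1}),\qquad |d|_*\le C(\sigma He_{k-1}+H^{M+1}).
$$
Lemma 4.1(b), applied to a sequence of BE steps, gives $e_k\le C(\sigma He_{k-1}+H^{M+1})$. Hence
$$
e_k\le C\big(H(\sigma H)^{k+1}+H^{M+1}\big).
$$
By (2.5), $\ell_n=\sum_j\beta_j(V_j^K-\tilde V_j)$. Thus $|\ell^z_n|\le Ce_K\le C\sigma\mathcal E_0$. By (4.2),
$$
|\ell^y_n|\le C(He_K+H^2e_{K-1}+H^{M+1})\le CH\mathcal E_0. \qquad ∎
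$$

**Proof of Theorem 3.2.** Admissible parameters are constructed in Proposition 5.1. Lemma 4.5 and $\varepsilon\sigma\le H$ give $w(\ell_n)=O(H\mathcal E_0)$. Apply Lemma 4.2 with $\mathcal E_y=\mathcal E_z=C\mathcal E_0$. ∎

## 5. Stability properties

**Proposition 5.1.** *For $2\le M\le5$ there are admissible parameters with $\gamma=1/M$ and $N=M+1$. For every $M\ge2$ there are admissible parameters with $N\le2\cdot10^5M$.*

**Proof.** Put $x=\gamma\zeta$. By partial fractions, the possible stability functions are $R=Q(x)/(1-x)^N$ with $Q$ real and $\deg Q<N$. By the maximum principle, it suffices to have
$$
Q(x)=e^{x/\gamma}(1-x)^N+O(x^{M+1}),\qquad (1+v^2)^N-|Q(iv)|^2>0\quad(v\in\mathbb R\setminus\{0\}).
$$
For $\gamma=1/M$ and $N=M+1$, the first condition determines $Q$:

| $M$ | $Q(x)$ | $(1+v^2)^N-\lvert Q(iv)\rvert^2$ |
|---|---|---|
| 2 | $1-x-x^2$ | $2v^4+v^6$ |
| 3 | $1-x-\frac32x^2+\frac12x^3$ | $\frac{11}4v^4+\frac{15}4v^6+v^8$ |
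| 4 | $1-x-2x^2+\frac23x^3+\frac73x^4$ | $v^6\big((v^2-\frac29)^2+\frac{14}{81}\big)$ |
| 5 | $1-x-\frac52x^2+\frac56x^3+\frac{85}{24}x^4+\frac{31}{24}x^5$ | $\frac{301}{72}v^6+\frac{295}{64}v^8+\frac{2495}{576}v^{10}+v^{12}$ |

This proves the first claim.

For general $M$, let $m=\lceil(M+1)/2\rceil$, $\nu=10^5m$, $N=2\nu$ and $\gamma=1/N$. Let $[\,\cdot\,]$ denote the Taylor polynomial of degree $2m-1$ at zero, and define
$$
\Omega(x)=e^{Nx}\Big(\frac{1-x}{1+x}\Big)^\nu,\qquad Q=\big[(1-x^2)^\nu\big]\,\big[\Omega\big].
$$
Then $\deg Q<N$. The order condition holds because $(1-x^2)^\nu\Omega=e^{Nx}(1-x)^N$.

Let $\rho=10^{-5/3}$. On $|x|=\rho$,
$$
|\log\Omega(x)|=2\nu\Big|\frac{x^3}3+\frac{x^5}5+\cdots\Big|\le\nu\rho^3=m .
$$
So the $k$th Taylor coefficient of $\Omega$ has modulus at most $e^m\rho^{-k}$. Also $|\Omega(iv)|=1$ for real $v$.

For $|v|\le\rho/2$, the Taylor tail at $iv$ is at most $2e^m(|v|/\rho)^{2m}$. For $|v|\ge\rho/2$, the polynomial $[\Omega](iv)$ itself is at most $2e^m(2|v|/\rho)^{2m}$ in modulus. In both cases,
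$$
|[\Omega](iv)|\le1+(8e\rho^{-2})^mv^{2m}.
$$
For $0\le k<m$,
$$
\binom{\nu}{k+m}\Big/\binom\nu k\ \ge\ \Big(\frac{\nu}{2m}-1\Big)^m=49999^m\ \ge\ (8e\rho^{-2})^m .
$$
Since $[(1-x^2)^\nu]$ equals $\sum_{k<m}\binom\nu kv^{2k}$ at $x=iv$, it follows that
$$
|Q(iv)|\le\sum_{k<2m}\binom\nu kv^{2k}<(1+v^2)^\nu\qquad(v\ne0). \qquad ∎
$$

**Remark 5.2.** For $M=3$ the table gives $u_{n+1}=-\frac12V_1^K+\frac52V^K_3-V_4^K$. With one correction, this method has uniform order three and uses seven BE solves. More generally, for $M\le5$, uniform order $M$ costs $M^2-M+1$ solves, plus explicit evaluations of $F$. InDC-BE with $K=M-1$ uses $M^2$ solves and has uniform order at most two.

## 6. Conclusions

The corrections of InDC do raise the order of the error term linear in $\varepsilon$. What they leave is a term $O(\varepsilon^2H^{q-1})$ determined by the predictor. For InDC-BE our estimates cover all ratios $H/\varepsilon$ and are sharp in the sense of Proposition 3.4. Interpreting BE values as Gamma means removes the order reduction at every order, without a stability hypothesis beyond (H2).

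We have not proved lower bounds for general IRK sweeps. The constant in the second part of Proposition 5.1 only shows that $N$ can grow linearly with $M$, and is not meant for computation. All results concern constant steps and solutions without an initial layer.

## 7. Appendix

We prove (4.9). The argument adapts the idea of smoothness of the rescaled error from [8]. It applies to $\Psi$ because the interpolation in (2.1) does not use the left endpoint.

**Lemma 7.1.** *The quantities defined by (4.6)–(4.8) satisfy (4.9).*

**Proof.** Shift time so that $t_n=0$. For $a\ge0$ and $\nu\ge1$, let $\mathcal S^\nu_a$ be the class of sequences $(v_m)_{m=0}^{M-1}$ of the form
$$
v_m=h^a\pi(mh)+O(h^\nu).
$$
Here $\pi$ is a polynomial that may depend on $h$, $\varepsilon$ and $n$, but has bounded degree and bounded coefficients. We use three facts.

1. By Taylor expansion, a smooth function of sequences in $\mathcal S^\nu_0$ is in $\mathcal S_0^\nu$. Also $\mathcal S^\nu_0\cdot\mathcal S^\nu_a\subset\mathcal S_a^\nu$, and the stage times $(\tau^k_{mi})_m$ are in $\mathcal S^\nu_0$.
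2. If $v\in\mathcal S^\nu_a$, then $(h\sum_{l<m}v_l)_m\in\mathcal S^{\nu+1}_a$, by the formula for sums of powers.
3. Let $\nu\le M$ and $v\in\mathcal S^\nu_a$. Let $\Pi v$ be the interpolant with value $v_m$ at $\tau_{m+1}$. Then $(\mathcal D^k_{mi}[\Pi v])_m\in h\,\mathcal S^\nu_{a+q^{(k)}}$.

To see fact 3, move the terms of $\pi$ of degree at least $M$ into the remainder. Then $\Pi v(t)=h^a\pi(t-h)+O(h^\nu)$ on $[0,H]$. By the definition of stage order, every polynomial $\chi$ satisfies
$$
\mathcal D^k_{mi}[\chi]=\sum_{l\ge q^{(k)}}\kappa^k_{il}\,h^{l+1}\chi^{(l)}(mh) \tag{7.1}
$$
with constants $\kappa^k_{il}$. This gives the claim.

For a stage array $X=(X^k_{mi})$, put $x_0^k=0$ and $x^k_{m+1}=X^k_{ms}$. Define two classes by requiring, for all $k$ and $i$,
$$
X\in\mathcal R^\nu:\quad (X^k_{mi})_m\in\mathcal S^\nu_{r_k},\qquad\qquad X\in\mathcal T^\nu:\quad (X^k_{mi}-x^k_m)_m\in h\,\mathcal S^\nu_{r_k}.
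$$
Fact 2 gives $\mathcal T^\nu\subset\mathcal R^{\nu+1}$.

By (2.1), the relation $X=HA\Phi$ means
$$
X^k_{mi}-x^k_m=h\sum_ja^{(k)}_{ij}\Phi^k_{mj}-\mathcal D^k_{mi}\big[\Pi\,(\Phi^{k-1}_{ls})_l\big],
$$
where the last term is absent for $k=0$. Fact 3, the invertibility of $(a_{ij}^{(k)})$ and induction on $k$ show that
$$
\Phi\in\mathcal R^\nu\iff HA\Phi\in\mathcal T^\nu,\qquad 1\le\nu\le M. \tag{7.2}
$$

*The stage defect.* The increments $X^k_{mi}-x^k_m$ for $X=D$ are $\mathcal D^0_{mi}[u']$ in the prediction. These lie in $h\,\mathcal S^M_{r_0}$, by Taylor expansion and (7.1). In the corrections they are $\mathcal D^k_{mi}$ applied to the interpolation error of $u'$, and hence are $O(h^{M+1})$. So $D\in\mathcal T^M$.

*The array $\hat Y$.* The difference $X=\hat Y-y(\tau)$ satisfies
$$
X=HA\big(\Theta_1(\tau,X)X\big)+D^y,\qquad \Theta_1(t,X)=\int_0^1\hat f_y\big(t,y(t)+\theta X\big)\,d\theta .
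$$
Initially $X=O(h)$, so $X\in\mathcal R^1$. If $X\in\mathcal R^\nu$ with $\nu\le M$, then fact 1 and (7.2) give $X\in\mathcal T^\nu\subset\mathcal R^{\nu+1}$. By induction, $X\in\mathcal T^M$.

*The arrays $\hat Z$ and $\Psi$.* Similarly, $\hat Z-z(\tau)=\Theta_2(\tau,X)X$ with a smooth $\Theta_2$. Omitting the index $k$, its increments are
$$
\Theta_2(\tau_{mi},X_{mi})(X_{mi}-x_m)+\big(\Theta_2(\tau_{mi},X_{mi})-\Theta_2(\tau_m,x_m)\big)x_m .
$$
The difference of the two values of $\Theta_2$ lies in $h\,\mathcal S_0^M$, by the integral mean value formula and fact 1. Hence $\hat Z-z(\tau)\in\mathcal T^M$. By (2.3), (4.7) and (7.2),
$$
\Psi=(HA)^{-1}\big(\hat Z-z(\tau)-D^z\big)\in\mathcal R^M .
$$

*The array $\dot U$.* Eliminating $\dot Z$ from (4.8) gives
$$
\dot Y=HA\big((f_y-f_zg_z^{-1}g_y)\dot Y+f_zg_z^{-1}\Psi\big).
$$
All coefficient sequences are in $\mathcal S^M_0$, and $\dot Y=O(h)$. The same induction on $\nu$ gives $\dot Y\in\mathcal T^M$. Then $\dot Z=g_z^{-1}(\Psi-g_y\dot Y)\in\mathcal R^M$.

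In sweep $k$ we therefore have $\dot Y=O(h^{\min\{r_k,M\}+1})$ and $\dot Z=O(h^{\min\{r_k,M\}})$. Since $\min\{r_k,M\}\ge q$ and $\min\{r_K,M\}\ge r$, this proves (4.9). ∎
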